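\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Arg}{{\mathbf{Arg}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\odd}{{\mathrm{odd}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title[The sign of the absolute torsion]
{A short proof of Farber's theorem on the sign of the absolute torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

M.~Farber \cite{F2} proved that, along a curve of flat Hermitian connections,
the sign of the absolute torsion can be read off from the eta-invariant and the
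$L$-class. His proof combines the jump formula of Farber and Levine \cite{FL},
his description of the singularities of analytic torsion \cite{F1}, and a
version of the Cheeger--M\"uller theorem \cite[Theorem 10.2]{FT2}. The one other
proof I know is due to M.~Braverman and T.~Kappeler \cite{BK1}, \cite{BK2}. They
construct a refined analytic torsion from zeta-determinants of non-self-adjoint
operators, show that it is holomorphic in the complex representation, and
compute its modulus by the same version of the Cheeger--M\"uller theorem.

The proof given here uses no analytic torsion, no linking forms and no
analyticity. It rests on one observation: the torsion of a certain finite
dimensional acyclic complex is continuous, real and nonzero, and therefore keeps
its sign. The argument applies to every smooth curve of flat Hermitian
connections which is acyclic for a dense set of parameters.

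\section{\bf Background on absolute torsion}
\label{s:review}

We need only the definition of the absolute torsion and the fact that it is
real. Both are due to Farber and Turaev \cite{FT1}.

Throughout, $X$ is a closed connected oriented Riemannian manifold of dimension
$m=2r-1$ with $w_{m-1}(X)=0$. The last condition always holds if
$m\equiv 3\bmod 4$, by \cite{Ma}. Fix a smooth triangulation $K$ of $X$, and
order and orient its simplices. Join a base point $x$ to the barycenter
$x_\sigma$ of each simplex $\sigma$ by a path. Since $w_{m-1}(X)=0$, the paths
can be chosen to represent a {\it canonical Euler structure}, that is, one with
zero characteristic class \cite[3.2]{FT1}. We fix such a choice.

Let $F$ be a flat Hermitian bundle over $X$. A flat section over $\sigma$ is
determined by its value at $x_\sigma$, so that
\[
C_q(K;F)=\bigoplus_{\dim\sigma=q}F_{x_\sigma}.
\]
Transporting an orthonormal basis of $F_x$ along the paths, we get an
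orthonormal basis $\mathbf c_q$ of this space. Suppose that $F$ is acyclic, and
let $\mathbf b_q$ be a sequence of $q$-chains such that $\partial\mathbf b_q$ is
a basis of $\partial C_q(K;F)$. The {\it absolute torsion} is the nonzero number
\begin{equation}
\T(F)=\pm\prod_{q}\,
[\,(\partial\mathbf b_{q+1})\,\mathbf b_q/\mathbf c_q\,]^{(-1)^{q+1}},
\label{def}
\end{equation}
where the brackets denote the determinant of a change of basis
\cite[1.1, 1.5, 3.5]{FT1}. The sign in front depends only on $\rk F$, on the
orientation of $X$ and on the choices made for $K$. It does not depend on the
connection. By \cite[Lemma 2.2(C) and Theorem 2.3]{FT1}, which follow from
combinatorial Poincar\'e duality,
\begin{equation}
\T(F)\in\R.\label{real}
\end{equation}
It is this fact that gives a meaning to $\sign\T(F)$.

In \cite{F2} it is also assumed that $F$ is orientable or that $H_1(X)$ has no
2-torsion, so that $\T(F)$ is the same for all canonical Euler structures. As we
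keep one of them fixed, we can do without this assumption.

\section{\bf The theorem in case $\dim X\equiv 3\bmod 4$}
\label{s:three}

\subsection{Assumptions}
\label{ass}
Let $F$ be a Hermitian bundle over $X$ and let $\nabla_t$, $t\in(a,b)$, be flat
Hermitian connections on $F$ whose coefficients are smooth on $(a,b)\times X$.
Write $F_t=(F,\nabla_t)$, and let $S$ be the set of those $t$ for which $F_t$ is
not acyclic. We assume that {\it $(a,b)-S$ is dense in $(a,b)$}. This includes
the setting of \cite{F2}, where the curve is real analytic and $S$ is finite.

The odd signature operator $B_t$ acts on $F$-valued forms of even degree by
\begin{equation}
B_t\phi=i^r(-1)^{p+1}(\ast\nabla_t-\nabla_t\ast)\phi,
\qquad \phi\in A^{2p}(X;F).\label{B}
\end{equation}
It is elliptic and self-adjoint. The series $\sum\sign(\lambda)|\lambda|^{-s}$,
taken over its nonzero eigenvalues, has a meromorphic continuation which is
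regular at $s=0$. The value there is the eta-invariant $\eta_t=\eta(F_t)$, see
\cite{APS1}, \cite{APS3}.

\begin{theorem}
\label{t1}
If $m\equiv3\bmod4$, then under the assumptions of \ref{ass} the number
\[
\sign(\T(F_t))\exp(i\pi\eta_t/2)
\]
is the same for all $t\in(a,b)-S$.
\end{theorem}

\section{\bf The theorem in case $\dim X\equiv 1\bmod 4$}
\label{s:one}

In these dimensions $\eta_t$ may also vary between its jumps, and a third factor
is needed to compensate for this.

\subsection{The argument class}
For a loop $\gamma$, let $\Mon_t(\gamma)$ be the $\nabla_t$-parallel transport
from the end of $\gamma$ to its beginning. This is a representation of
$\pi_1(X)$ with the usual product of loops. Define
$\Arg_{F_t}\in H^1(X;\R/\Z)$ by
$\det\Mon_t(\gamma)=\exp(2\pi i\langle\Arg_{F_t},[\gamma]\rangle)$, and consider
the real closed 1-form
\[
\alpha_t=\frac1{2\pi i}\tr\dot\nabla_t,\qquad \dot\nabla_t=\frac{d\nabla_t}{dt}.
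\]
The induced connection on $\det F$ has $t$-derivative $2\pi i\alpha_t$, whence
\begin{equation}
\frac{d}{dt}\Arg_{F_t}=[\alpha_t]\in H^1(X;\R).\label{darg}
\end{equation}

The direction of transport is not discussed in \cite{F2}. We have chosen the one
for which the formula of \cite{F2} holds as printed. With the other direction,
the last factor in (\ref{ray}) must be inverted. The variation formula for
$\eta_t$ appears with that opposite sign in \cite[\S3]{H}, where it is taken
from \cite{BK1}.

Let $L(X)$ be the Hirzebruch class of $X$, and $L^{m-1}(X)$ its component of
degree $m-1$. It is a rational class, so its product with $\Arg_{F_t}$ requires
a definition, which is part of the statement.

\begin{theorem}
\label{t2}
Let $m\equiv1\bmod4$ and $w_{m-1}(X)=0$. Under the assumptions of \ref{ass} the
following holds.
\begin{enumerate}
\item[(i)] There is a class $\Lambda\in H^{m-1}(X;\Z)$ such that $2\Lambda$ is
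an integral lift of $L^{m-1}(X)$. If $H_1(X)$ has no 2-torsion, then every
integral lift equals $2\Lambda$ for exactly one $\Lambda$. The function
\begin{equation}
\exp(i\pi\langle\Arg_{F_t}\cup L(X),[X]\rangle)
:=\exp(2\pi i\langle\Arg_{F_t}\cup\Lambda,[X]\rangle)\label{factor}
\end{equation}
is smooth on $(a,b)$, and a different choice of $\Lambda$ multiplies it by a
constant.
\item[(ii)] The number
\begin{equation}
\sign(\T(F_t))\exp(i\pi\eta_t/2)
\exp(i\pi\langle\Arg_{F_t}\cup L(X),[X]\rangle)\label{ray}
\end{equation}
is the same for all $t\in(a,b)-S$.
\end{enumerate}
\end{theorem}

In \cite{F2} the class $L^{m-1}(X)$ is regarded as integral and $H_1(X)$ has no
2-torsion. Then $\Lambda$ is unique, and (\ref{factor}) is the definition used
there.

\begin{theorem}
\label{t3}
In the situation of Theorem \ref{t2}, suppose that every $\nabla_t$ is an
$SU$-connection. Then $\sign(\T(F_t))\exp(i\pi\eta_t/2)$ is the same for all
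$t\in(a,b)-S$.
\end{theorem}

\section{\bf Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}
\label{s:proofs}

Apart from (\ref{real}), we use Hodge theory, de Rham's theorem, the signature
theorem, and two results of Atiyah, Patodi and Singer stated in \ref{smooth}.

The main step is Proposition \ref{key}. Its tools are borrowed. The cone of the
integration map, restricted to the forms with small eigenvalues, is the device
by which the refined analytic torsion is shown to be holomorphic in
\cite[\S4]{BK2} and \cite{BV}. Such cones also underlie the relative torsion of
\cite{BFK}. The relation between the torsion of the small complex and a
determinant of $B_t$ is found, in a more precise form, in \cite{BK3}. What is
added here is that (\ref{real}), applied directly to the cone, makes it
unnecessary to compute any absolute value. (In \cite{H}, reality is used to
evaluate a constant in the theorem of \cite{BK2}, which is taken as known.) The
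method of \cite{BK2} also compares unitary representations joined only through
non-unitary ones; we do not treat that extension.

\subsection{Torsion of an acyclic complex}
This subsection is standard linear algebra, cf.\ \cite{Mi}, \cite{T}. Let
$(V,d)$ be a finite dimensional acyclic chain or cochain complex over $\C$, with
ordered homogeneous bases of $V^\ev$ and $V^\odd$. Choose a contraction $h$, so
that $dh+hd=1$, and put
\[
\tau(V)=\det(d+h:V^\ev\to V^\odd).
\]
If $h'$ is any contraction, then $(d+h')(d+h)=1+(h'-h)d+h'h$. This operator has
determinant 1 on $V^\ev$, since $h'h$ shifts the degree, while $(h'-h)d$
preserves it and has square zero. Hence $\tau(V)$ is nonzero and independent of
$h$, and
\begin{equation}
\det(d+h:V^\odd\to V^\ev)=\tau(V)^{-1}.\label{inverse}
\end{equation}

\begin{lemma}
\label{alg}
{\rm (a)} For any Hermitian metrics on the spaces $V^q$, the number $\tau(V)$ is
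a positive multiple of $\det(d+d^*:V^\ev\to V^\odd)$. It depends continuously on
the matrix of $d$.

{\rm (b)} Let $f:U\to V$ be a map of based acyclic cochain complexes, and let
$Z$ be its cone, $Z^q=V^q\oplus U^{q+1}$, with the basis vectors of $V$ listed
first. Then $\tau(Z)=(-1)^{\dim U^\ev}\tau(V)/\tau(U)$.
\end{lemma}

\begin{proof}
(a) Take $h=d^*\Delta^{-1}$, where $\Delta=dd^*+d^*d$. It is continuous in $d$.
We have $d+h=(d+d^*)Q$, where $Q$ equals $1$ on the image of $d^*$ and
$\Delta^{-1}$ on the image of $d$. The operator $Q$ is positive and preserves
the degree.

(b) If $h$ and $g$ are contractions of $V$ and $U$, then the differential of $Z$
and a contraction of $Z$ are
\[
\begin{pmatrix}d&f\\0&-d\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}h&hfg\\0&-g\end{pmatrix}.
\]
Their sum is triangular, with diagonal blocks $d+h$ and $-(d+g)$. Now apply
(\ref{inverse}) to $U$.
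\end{proof}

Let $t\notin S$. On $C_*(K;F_t)$ take the contraction given by
$h(\partial\mathbf b_q)=\mathbf b_q$ and $h(\mathbf b_q)=0$. Then $\partial+h$
interchanges $\mathbf b_q$ and $\partial\mathbf b_q$. The lengths of these
sequences do not depend on $t$, so (\ref{def}) gives
$\T(F_t)=\varepsilon\,\tau(C_*(K;F_t))$ with $\varepsilon=\pm1$ independent of
$t$. The cochain complex $C_t=C^*(K;F_t)$ has the same underlying based
Hermitian space, and its differential is $\partial^*$, because parallel
transport is unitary. The two complexes thus share the operator
$\partial+\partial^*$. By Lemma \ref{alg}(a) and (\ref{real}),
\begin{equation}
\tau(C_t)\in\R,\qquad \sign\tau(C_t)=\varepsilon\sign\T(F_t).\label{comb}
\end{equation}

\subsection{The sign of the torsion}
\label{cut}
Let $\Delta_t=\nabla_t\nabla_t^*+\nabla_t^*\nabla_t$ be the Laplacian on
$A^*(X;F)$. Given any $t_0\in(a,b)$, choose $\mu>0$ and an open interval
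$J\ni t_0$ such that $\mu^2$ is not an eigenvalue of $\Delta_t$ for $t\in J$.
Denote by $\nu(t)$ the number of eigenvalues of $B_t$ in $(-\mu,0)$, counted
with multiplicity.

\begin{proposition}
\label{key}
If $J$ is small enough, then $(-1)^{\nu(t)}\sign\T(F_t)$ is constant on $J-S$.
\end{proposition}

\begin{proof}
Let $\Gamma:A^\odd(X;F)\to A^\ev(X;F)$ be the isometry which equals
$i^r(-1)^{p+1}\ast$ in degree $2p+1$. It commutes with $\Delta_t$. Since
$\ast\ast=1$, and $\nabla_t^*=\ast\nabla_t\ast$ on even forms, (\ref{B}) reads
\begin{equation}
B_t=\Gamma(\nabla_t+\nabla_t^*).\label{gamma}
\end{equation}
In particular $B_t^2=B_t^*B_t=\Delta_t$ on even forms.

Let $E_t\subset A^*(X;F)$ be the sum of the eigenspaces of $\Delta_t$ with
eigenvalues below $\mu^2$. It is a finite dimensional subcomplex, and by Hodge
theory its inclusion is an isomorphism on cohomology. The projection onto it,
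\[
P_t=\frac1{2\pi i}\oint_{|z|=\mu^2}(z-\Delta_t)^{-1}\,dz,
\]
is norm continuous in $t\in J$ on every Sobolev space. Take a homogeneous basis
$e_1,\dots,e_n$ of $E_{t_0}^\ev$. For $J$ small, the forms $P_te_j$ are a basis
of $E_t^\ev$, continuous in $t$ in the $C^\infty$ topology. We give $E_t^\odd$
the basis $\Gamma^{-1}P_te_j$. By (\ref{gamma}), the matrix of
$\nabla_t+\nabla_t^*:E_t^\ev\to E_t^\odd$ is then the matrix of $B_t$ on
$E_t^\ev$. Its determinant is the product of the eigenvalues of $B_t$ in
$(-\mu,\mu)$. So Lemma \ref{alg}(a) gives, for $t\in J-S$,
\begin{equation}
\tau(E_t)\in\R,\qquad \sign\tau(E_t)=(-1)^{\nu(t)}.\label{small}
\end{equation}

Let $R_t:E_t\to C_t$ be integration over simplices, the values of a form on
$\sigma$ being carried to $F_{x_\sigma}$ by $\nabla_t$-parallel transport inside
$\sigma$. By de Rham's theorem with local coefficients, $R_t$ is a chain map
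inducing an isomorphism on cohomology. Its cone $Z_t$ is therefore acyclic for
{\it every} $t\in J$, including $t\in S$. In our bases the matrix of the
differential of $Z_t$ is continuous in $t$. Hence $\tau(Z_t)$ is a continuous
nowhere vanishing function on $J$.

For $t$ in the dense set $J-S$, Lemma \ref{alg}(b) gives
\[
\tau(Z_t)=(-1)^n\,\tau(C_t)/\tau(E_t).
\]
By (\ref{comb}) and (\ref{small}), this is a real number of sign
$\varepsilon(-1)^{n+\nu(t)}\sign\T(F_t)$. By continuity $\tau(Z_t)$ is real on
all of $J$. As it never vanishes, its sign is constant.
\end{proof}

\subsection{The smooth part of the eta-invariant}
\label{smooth}
For $t\in J$ let $\tilde\eta_t=\eta_t-\sum\sign(\lambda)$, where the sum is over
the eigenvalues of $B_t$ with $0<|\lambda|<\mu$. Thus
\begin{equation}
\eta_t=\tilde\eta_t+n-2\nu(t),\qquad t\in J-S.\label{split}
\end{equation}
We need the classical variation formula
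\begin{equation}
\frac{d\tilde\eta_t}{dt}=-2\,\langle[\alpha_t]\cup L(X),[X]\rangle,
\label{var}
\end{equation}
which does not involve torsion and needs no condition on $w_{m-1}(X)$. For
completeness, and to fix the sign, we derive it as in \cite[\S7]{FL} from the
following two results.

(A) {\it For a smooth family of self-adjoint elliptic first order differential
operators on $X$, none of which has $\pm\mu$ as an eigenvalue, the eta-invariant
of the part of the spectrum outside $[-\mu,\mu]$ is smooth in the parameter}
\cite[\S2]{APS3}.

(B) {\it Let $\tilde F$ be the pullback of $F$ to $Y=[t_1,t_2]\times X$, with
the connection $dt\,\partial_t+\nabla_t$. Then
\[
\eta_{t_2}-\eta_{t_1}\equiv\pm\,2^r\int_Y\ch(\tilde F)\wedge\mathcal L\mod\Z.
\]
Here $\mathcal L$ is the characteristic form of the product metric associated
with $\prod\frac{x_j/2}{\tanh(x_j/2)}$, and the sign depends only on $m$.} This
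is the index theorem \cite[Theorem 3.10 and \S4]{APS1} for the twisted signature
operator on $Y$, reduced modulo integers. (One first reparametrizes the curve to
be constant near its ends, which does not change the integral.)

Since each $\nabla_t$ is flat, $\tilde F$ has curvature $dt\wedge\dot\nabla_t$,
and so $\ch(\tilde F)=\rk F-dt\wedge\alpha_t$. The form $\mathcal L$ is pulled
back from $X$, and its component of degree $m-1$ represents
$2^{1-r}L^{m-1}(X)$. Hence, for $t_1\le t_2$ in $J$,
\[
\tilde\eta_{t_2}-\tilde\eta_{t_1}\equiv
\mp\,2\int_{t_1}^{t_2}\langle[\alpha_t]\cup L(X),[X]\rangle\,dt\mod\Z.
\]
By (A) both sides are continuous in $t_2$. They vanish at $t_2=t_1$, so they are
equal. This proves (\ref{var}) up to a sign depending only on $m$. If
$m\equiv3\bmod4$, then $L^{m-1}(X)=0$ and the sign is immaterial.

For $m=4k+1$ we find the sign from an example. Let $N=\C P^{2k}$, let
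$X=(\R/\Z)\times N$ with circle coordinate $\theta$, and let
$\nabla_t=d+2\pi it\,d\theta$ on the trivial line bundle. Then
$\langle[\alpha_t]\cup L(X),[X]\rangle=1$, the function $\eta_t$ has period 1 by
gauge invariance, and $S=\Z$. The kernel of $B_0$ consists of the harmonic forms
$\omega$ on $N$, and (\ref{B}) gives
$B_t\omega=2\pi t\,(-1)^{k+p}\ast_N\omega$ in degree $2p$. The involution
$(-1)^{k+p}\ast_N$ of this space has trace $\sign(N)=1$. So $\eta_t$ jumps by
$+2$ across each integer, and by periodicity its slope in between is $-2$. This
proves (\ref{var}).

\subsection{Proof of Theorem \ref{t2}(i)}
A class $u\in H^1(X;\Z)$ is dual to a closed oriented hypersurface $M\subset X$
with trivial normal bundle. As in \cite[\S4.4]{F2}, the signature theorem gives
\[
\langle u\cup L(X),[X]\rangle=\sign(M)\equiv\chi(M)
\equiv\langle w_{m-1}(X),[M]\rangle=0\mod2.
\]
By Poincar\'e duality, the integer valued homomorphism
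$u\mapsto\frac12\langle u\cup L(X),[X]\rangle$ has the form
$u\mapsto\langle u\cup\Lambda,[X]\rangle$ with $\Lambda\in H^{m-1}(X;\Z)$. Then
$2\Lambda$ lifts $L^{m-1}(X)$. Any other lift differs from it by a torsion
element of $H^{m-1}(X;\Z)\simeq H_1(X)$. If there is no 2-torsion, such an
element is uniquely divisible by 2.

Denote the function (\ref{factor}) by $\psi(t)$. By (\ref{darg}) it is smooth,
and
\begin{equation}
\dot\psi(t)/\psi(t)=i\pi\,\langle[\alpha_t]\cup L(X),[X]\rangle.\label{dpsi}
\end{equation}
The right hand side does not involve $\Lambda$, so a change of $\Lambda$
multiplies $\psi$ by a constant. \qed

\subsection{End of the proofs}
If $m\equiv3\bmod4$, put $\psi(t)=1$, so that (\ref{dpsi}) holds in both cases.
Let $t_0\in(a,b)$, and let $J$ be as in Proposition \ref{key}. By (\ref{split}),
for $t\in J-S$,
\[
\sign(\T(F_t))\,e^{i\pi\eta_t/2}\,\psi(t)
=i^n\cdot\Big[(-1)^{\nu(t)}\sign\T(F_t)\Big]
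\cdot\Big[e^{i\pi\tilde\eta_t/2}\,\psi(t)\Big].
\]
The first bracket is constant by Proposition \ref{key}. The second is constant
on $J$ by (\ref{var}) and (\ref{dpsi}).

The intervals $J$ cover $(a,b)$, and any two of them which meet have a common
point outside $S$. The constants thus obtained therefore define a locally
constant, hence constant, function on $(a,b)$. This proves Theorems \ref{t1}
and \ref{t2}. For $SU$-connections $\Arg_{F_t}=0$, so $\psi(t)=1$, and Theorem
\ref{t3} follows. \qed

\begin{thebibliography}{APS3}

\bibitem[APS1]{APS1} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer,
{\it Spectral asymmetry and Riemannian geometry. I},
Math. Proc. Cambridge Philos. Soc. {\bf 77} (1975), 43--69.

\bibitem[APS3]{APS3} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer,
{\it Spectral asymmetry and Riemannian geometry. III},
Math. Proc. Cambridge Philos. Soc. {\bf 79} (1976), 71--99.

\bibitem[BK1]{BK1} M. Braverman, T. Kappeler, {\it Refined analytic torsion},
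J. Differential Geom. {\bf 78} (2008), 193--267.

\bibitem[BK2]{BK2} M. Braverman, T. Kappeler,
{\it Ray--Singer type theorem for the refined analytic torsion},
J. Funct. Anal. {\bf 243} (2007), 232--256; arXiv:math/0603638.

\bibitem[BK3]{BK3} M. Braverman, T. Kappeler,
{\it Refined analytic torsion as an element of the determinant line},
Geom. Topol. {\bf 11} (2007), 139--213; arXiv:math/0510532.

\bibitem[BV]{BV} M. Braverman, B. Vertman,
{\it Refined analytic torsion as analytic function on the representation variety
and applications}, arXiv:1307.4912.

\bibitem[BFK]{BFK} D. Burghelea, L. Friedlander, T. Kappeler,
{\it Relative torsion}, arXiv:math/9909186.

\bibitem[F1]{F1} M. Farber, {\it Singularities of the analytic torsion},
J. Differential Geom. {\bf 41} (1995), 528--572.

\bibitem[F2]{F2} M. Farber, {\it Absolute torsion and eta-invariant},
Math. Z. {\bf 234} (2000), 339--349; arXiv:math/9903141.

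\bibitem[FL]{FL} M. Farber, J. Levine, {\it Jumps of the eta-invariant},
Math. Z. {\bf 223} (1996), 197--246; arXiv:dg-ga/9407008.

\bibitem[FT1]{FT1} M. Farber, V. Turaev, {\it Absolute torsion},
Contemp. Math. {\bf 231} (1999), 73--85; arXiv:math/9810029.

\bibitem[FT2]{FT2} M. Farber, V. Turaev,
{\it Poincar\'e--Reidemeister metric, Euler structures, and torsion},
J. Reine Angew. Math. {\bf 520} (2000), 195--225; arXiv:math/9803137.

\bibitem[H]{H} R.-T. Huang,
{\it Refined analytic torsion: comparison theorems and examples},
arXiv:math/0602231.

\bibitem[Ma]{Ma} W.~S. Massey,
{\it On the Stiefel--Whitney classes of a manifold},
Amer. J. Math. {\bf 82} (1960), 92--102.

\bibitem[Mi]{Mi} J. Milnor, {\it Whitehead torsion},
Bull. Amer. Math. Soc. {\bf 72} (1966), 358--426.

\bibitem[T]{T} V. Turaev, {\it Introduction to combinatorial torsions},
Birkh\"auser, Basel, 2001.

\end{thebibliography}

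\end{document}
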